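\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf Reverse Martingales and the Logarithmic Means\\
of Riemann Sums of Integrable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain proved in 1990 that the logarithmic means of the Riemann sums of a
square-integrable periodic function converge almost everywhere to its
integral. We settle the endpoint problem, in which the function is only
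integrable. The theorem then fails: there is a nonnegative integrable function
whose logarithmic means are unbounded almost everywhere, and it can be found in
any Orlicz class $\Phi(L)$ with $\Phi(u)=o(u\log\log u)$. Nevertheless, the
Riemann sums of every integrable function converge at almost every point along
a set of integers of logarithmic density one. They are strongly logarithmically
summable with every exponent below one, and with exponent one if the function
belongs to $L\log L$. Both results come from comparing the logarithmic means
with the expectation of a reverse martingale taken along a random divisibility
chain. Our construction also shows that Rota's convergence theorem fails in
$L^1$ for commuting convolution operators on a compact abelian group.
\end{abstract}

\tableofcontents

\section{Introduction}

Averages of a periodic function over a shifted grid are a meeting point of
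Fourier analysis, ergodic theory and number theory. For an integrable function
$f$ on $\T=\mathbb{R}/\Z$, they are the Riemann sums
\[
R_nf(x)=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big),\qquad n\ge1 .
\]
These sums converge to $\int f$ in norm, but their pointwise behavior depends
on the arithmetic of $n$. They converge almost everywhere when $n$ runs through
a sequence in which each term divides the next (Jessen, 1934). Along the full
sequence of integers they may diverge almost everywhere, even if $f$ is bounded
(Rudin, 1964).

A natural response is to average over $n$. Bourgain (1990) showed that the
logarithmic means
\begin{equation}\label{eq:means}
\Lambda_Nf(x)=\frac1{\log N}\sum_{n=1}^N\frac{R_nf(x)}{n},\qquad N\ge2,
\end{equation}
converge to $\int f$ almost everywhere for every $f\in L^2(\T)$. The natural
hypothesis for such a statement is integrability, which is all that Jessen's
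theorem and the pointwise ergodic theorem require. To our knowledge, it has
remained open whether Bourgain's theorem holds for $f\in L^1(\T)$. The question
has two natural forms:
\begin{enumerate}
\item[(A)] Does $\Lambda_Nf(x)\to\int f$ for almost every $x$?
\item[(B)] For almost every $x$, does $R_nf(x)\to\int f$ along a set of
integers $n$ of logarithmic density one?
\end{enumerate}
This paper answers both.

\medskip\noindent\textbf{Our Contributions.}
Our main result, Theorem~\ref{thm:div}, is that the answer to (A) is negative.
If $\Phi$ is nondecreasing and $\Phi(u)=o(u\log\log u)$, there is an integrable
$f\ge0$ such that
\[
\int_\T\Phi(f)<\infty\qquad\text{and}\qquad
\limsup_{N\to\infty}\Lambda_Nf(x)=\infty\quad\text{for almost every }x .
\]
The answer to (B) is positive. Theorem~\ref{thm:conv} gives the stronger
statement that, for every $f\in L^1(\T)$ and every $0<q<1$,
\begin{equation}\label{eq:strong}
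\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac1n
\Big|R_nf(x)-\int f\Big|^q=0\quad\text{for almost every }x .
\end{equation}
This range of $q$ is the largest possible. For $f\in L\log L$ one may take
$q=1$, so that (A) holds in that class.

The two answers have a common source. The Riemann sums are not a martingale in
$n$, but the logarithmic weights in \eqref{eq:means} are dominated, uniformly in
$N$, by the marginal laws of a single random sequence of integers, each dividing
the next. Along this sequence the Riemann sums form a reverse martingale, whose
maximal inequality gives \eqref{eq:strong}. The weak type $(1,1)$ bound,
however, need not survive an expectation over the random sequence. We show that
it is indeed lost, using a recursive construction on finite abelian groups
which we then embed in the circle.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:background} reviews earlier work and states the classical
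results that we use. Section~\ref{sec:main} contains the two theorems and the
central construction. Section~\ref{sec:cor} derives consequences, and
Section~\ref{sec:summary} describes what remains open. The proofs that are not
given in the main text appear in Appendices~\ref{app:main} and~\ref{app:cor}.

\medskip\noindent\textbf{Notation.}
Functions on $\T$ are Borel measurable, and $|B|$ is the Lebesgue measure of
$B\subseteq\T$, or the cardinality of a finite set $B$. The class $L\log L$
consists of the functions with $\int|f|\log^+|f|<\infty$. The letter $p$ always
denotes a prime. A set $D$ of positive integers has logarithmic density $\delta$
if $(\log N)^{-1}\sum_{n\le N,\,n\in D}1/n\to\delta$. For a function $F$ on a
finite abelian group $G$, we write $\av F$ for its mean. For a subgroup $H$ we
set
\[
E_HF(g)=\frac1{|H|}\sum_{h\in H}F(g+h).
\]
If $F\ge0$ has mean $\alpha>0$, its normalized entropy is
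$\Ent(F)=\av{(F/\alpha)\log(F/\alpha)}\ge0$.

\section{Background}\label{sec:background}

\subsection{Subsequences and means of Riemann sums}

Earlier work falls into three groups. We refer to Ruch and Weber (2006) for a
survey.
\begin{itemize}
\item \textbf{The full sequence.} Marcinkiewicz and Zygmund (1937) and Ursell
(1937) gave integrable functions whose Riemann sums diverge. Rudin (1964) gave a
bounded one.

\item \textbf{Subsequences.} After Jessen's theorem, subsequences generated by
several divisibility chains or by finitely many primes were studied by Dubins
and Pitman (1979), Nair (1995), Bugeaud and Weber (1998) and Karagulyan (2009).
The integrability needed for convergence then depends on the number of
generators.

\item \textbf{Means.} Marcinkiewicz and Salem (1940) studied the arithmetic
means of $R_nf$ and raised the question of their convergence for $f\in L^2$. We
do not consider arithmetic means. The theorem of Bourgain (1990) on logarithmic
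means is the closest predecessor of this paper. Its proof compares the Fourier
multiplier of $\Lambda_N$ with an Euler product and applies Rota's maximal
theorem.
\end{itemize}

\subsection{Reverse martingales and maximal inequalities}

Let $\mathcal I_n$ be the $\sigma$-algebra of Borel subsets of $\T$ that are
invariant under translation by $1/n$. Then $R_nf$ is the conditional expectation
of $f$ given $\mathcal I_n$, and $\mathcal I_m\subseteq\mathcal I_n$ whenever
$n\mid m$. Along a divisibility chain, the Riemann sums therefore form a reverse
martingale. The following statement combines Jessen's theorem with the
martingale maximal inequalities (Doob, 1953, Chapter VII). For the reverse-time
form of \eqref{eq:weak}, see also Manole and Ramdas (2021, Section 2.3).

\begin{theorem}[Jessen, Doob]\label{thm:jessen}
Let $f\in L^1(\T)$, and let $n_1\mid n_2\mid\cdots$ be positive integers tending
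to infinity. Then $R_{n_j}f\to\int f$ almost everywhere, and
$f^*=\sup_j|R_{n_j}f|$ satisfies
\begin{equation}\label{eq:weak}
|\{f^*>\lambda\}|\le\|f\|_1/\lambda,\qquad\lambda>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\int(f^*)^q\le
\begin{cases}
(1-q)^{-1}\|f\|_1^q, & 0<q<1,\\[2pt]
\frac e{e-1}\big(1+\int|f|\log^+|f|\big), & q=1,\\[2pt]
\big(\frac q{q-1}\big)^q\|f\|_q^q, & q>1.
\end{cases}
\end{equation}
\end{theorem}

The first case of \eqref{eq:moments} follows by integrating \eqref{eq:weak}.
None of the bounds depends on the chain, which will allow us to choose it at
random.

\subsection{Products of Markov operators near $L^1$}\label{sec:rota}

Rota (1962) proved that if $T_1,T_2,\dots$ are doubly stochastic operators, then
$T_1\cdots T_nT_n^*\cdots T_1^*f$ converges almost everywhere for $f\in L^q$,
$q>1$. Burkholder (1962) showed that this fails in $L^1$, and Ornstein (1968)
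showed that it fails even for the powers of one self-adjoint operator. Tao
(2015) adapted Ornstein's method to spherical averages on the free group.

We borrow the accounting behind Ornstein's method, as presented by Tao. Mass
that has already made the maximal function large on one region spreads out. It
then lowers the amount of new mass needed on another region, and this saving can
be iterated. Those constructions keep the new mass out of reach of the dynamics
until it is needed, and they are free to design the operators for this purpose.
Our operators are commuting convolutions, which act on the new mass just as they
act on the old. Section~\ref{sec:div} gives a different mechanism suited to this
constraint.

\subsection{Estimates on primes}

We use two theorems of Mertens (Hardy and Wright, 1979, Theorems 427 and 429).
There are absolute constants $c$ and $C_0$ such that
\begin{gather}
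\sum_{p\le y}\frac1p=\log\log y+c+o(1)\qquad(y\to\infty),\label{eq:mertens2}\\
\prod_{p\le N}\Big(1-\frac1p\Big)\ge\frac1{C_0\log N}\qquad(N\ge2).
\label{eq:mertens3}
\end{gather}

\section{Logarithmic means of Riemann sums}\label{sec:main}

We first prove the convergence theorem. Its proof identifies the product
structure on which the counterexample is built.

\subsection{Convergence via a random divisibility chain}\label{sec:conv}

\begin{theorem}\label{thm:conv}
Let $f\in L^1(\T)$ and $q>0$. Then \eqref{eq:strong} holds in each of the
following cases:
\begin{enumerate}
\item[(i)] $q<1$;
\item[(ii)] $q=1$ and $f\in L\log L$;
\item[(iii)] $q>1$ and $f\in L^q(\T)$.
\end{enumerate}
In case (i), one also has
\[
\int_\T\sup_{N\ge2}\frac1{\log N}\sum_{n=1}^N\frac{|R_nf(x)|^q}{n}\,dx
\le\frac{C_0}{1-q}\,\|f\|_1^q .
\]
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:conv}.}
We use the standard independent model for prime factorizations. Let $(Z_p)$ be
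independent random variables with $\Prob(Z_p=k)=(1-1/p)p^{-k}$ for $k\ge0$, and
put
\[
\nu_N=\prod_{p\le N}p^{Z_p}.
\]
Then $\nu_N\mid\nu_{N+1}$. Since $\sum_p1/p=\infty$, the Borel--Cantelli lemma
gives $\nu_N\to\infty$ almost surely. For $n\le N$ we have
$\Prob(\nu_N=n)=n^{-1}\prod_{p\le N}(1-1/p)$. By \eqref{eq:mertens3}, every
nonnegative sequence $\varphi$ therefore satisfies
\begin{equation}\label{eq:dom}
\frac1{\log N}\sum_{n=1}^N\frac{\varphi(n)}n\le C_0\,\E\,\varphi(\nu_N).
\end{equation}

Let $f^*(x)=\sup_{N\ge2}|R_{\nu_N}f(x)|$. This is jointly measurable in $x$ and
$(Z_p)$. Apply \eqref{eq:moments} to each realization of the chain and take
expectations. In all three cases this gives
\begin{equation}\label{eq:fin}
\int_\T\E\big[f^*(x)^q\big]\,dx<\infty ,
\end{equation}
and in case (i) the integral is at most $\|f\|_1^q/(1-q)$. The maximal
inequality now follows from \eqref{eq:dom} with $\varphi(n)=|R_nf(x)|^q$.

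For the limit, subtract a constant so that $\int f=0$. Theorem~\ref{thm:jessen}
and Fubini's theorem show that, for almost every $x$, we have
$R_{\nu_N}f(x)\to0$ almost surely. By \eqref{eq:fin}, we also have
$\E[f^*(x)^q]<\infty$ for almost every $x$. At such points, dominated
convergence gives $\E|R_{\nu_N}f(x)|^q\to0$, and \eqref{eq:dom} yields
\eqref{eq:strong}. \qed

\medskip
Since $\Lambda_N1\to1$, case (ii) implies that $\Lambda_Nf\to\int f$ almost
everywhere for $f\in L\log L$. Cases (ii) and (iii) refine Bourgain's Euler
product argument. Case (i) requires the martingale inequality to be applied
before the expectation over the chain is taken.

\subsection{Divergence via lazy averaging}\label{sec:div}

Our main result shows that case (ii) does not extend to $L^1$.

\begin{theorem}\label{thm:div}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$\Phi(u)=o(u\log\log u)$ as $u\to\infty$. There is a nonnegative $f\in L^1(\T)$
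such that $\int\Phi(f)<\infty$ and
\[
\limsup_{N\to\infty}\Lambda_Nf(x)=\infty\quad\text{for almost every }x\in\T .
\]
\end{theorem}

The random chain suggests a finite model. For large $y$, it acquires a prime
factor in $(y,y^2]$ with probability close to $1/2$. Each such block of primes
thus acts like a fair coin that decides whether an averaging is performed.

\begin{definition}[Averaging Scheme]
An \emph{averaging scheme} of length $m\ge0$ consists of a finite abelian group
$G$ and operators $T_1,\dots,T_m$. Each $T_i$ is either a \emph{full step}
$E_{H_i}$ or a \emph{lazy step} $\frac12(I+E_{H_i})$, for a subgroup $H_i$ of
$G$. We write $P_0=I$ and $P_t=T_1\cdots T_t$. A function $F:G\to[0,\infty)$
\emph{covers} the scheme if
\[
\max_{0\le t\le m}P_tF(g)\ge1\quad\text{for every }g\in G .
\]
\end{definition}

All the operators of a scheme commute and preserve nonnegativity. If every step
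is full, then $(P_tF)$ is a reverse martingale, and its maximal inequality
forces a covering function to have mean at least one. Lazy steps change this
completely.

\begin{proposition}\label{prop:step}
Suppose that $F$ covers an averaging scheme and has rational mean
$\alpha\in(0,1]$. Then there is another scheme, covered by a function $F'$ with
rational mean $\alpha'$, such that
\begin{gather}
\alpha\Big(1-\frac{\alpha^2}{32}\Big)\le\alpha'\le
\alpha\Big(1-\frac{\alpha^2}{64}\Big),\label{eq:mass}\\
\Ent(F')\le\Big(1+\frac\alpha2\Big)\Ent(F)+3 .\label{eq:ent}
\end{gather}
\end{proposition}

The function $F'$ will be a sum of an old part $U$ and a new part $V$. A lazy
step splits $V$ into an averaged half and an untouched half, and we cannot
afford to waste either. We therefore build $V$ as a \emph{product} of two copies
of $F$, one for each half, and use the two halves at different times.

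\medskip\noindent\textbf{Proof of Proposition~\ref{prop:step}.}
Let the given scheme have group $G$, length $m$ and operators $P_t$. Put
\[
\epsilon=\frac\alpha8,\qquad\epsilon'=\Big(1-\frac\alpha4\Big)\epsilon .
\]
These numbers are rational, so a suitable cyclic group $C$ has subsets $A$ and
$B$ with $|A|=\epsilon|C|$ and $|B|=\epsilon'|C|$. On
$G'=C\times C\times G^3$, with coordinates $(a,b,g_1,g_2,g_3)$, define
$F'=U+V$, where
\[
U=\one_{A^c}(a)\,\one_{B^c}(b)\,F(g_1),\qquad
V=\frac2{\epsilon\alpha}\,\one_A(a)\,\one_B(b)\,F(g_2)F(g_3).
\]
Then $\av U=(1-\epsilon)(1-\epsilon')\alpha$ and $\av V=2\epsilon'\alpha$, so
\[
\alpha'=\alpha\,(1-\epsilon+\epsilon'+\epsilon\epsilon')
=\alpha\Big[1-\epsilon\Big(\frac\alpha4-\epsilon'\Big)\Big].
\]
This is rational, and \eqref{eq:mass} follows from $0\le\epsilon'\le\alpha/8$.

Let $E_1$ denote averaging over the coordinates $(a,g_3)$, and let $E_2$ denote
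averaging over $(b,g_1,g_2)$. Both are averages over subgroups of $G'$, and
$E_1E_2$ averages over all of $G'$. Directly from the definition of $V$,
\begin{equation}\label{eq:halves}
\tfrac12E_1V=\one_B(b)\,F(g_2),\qquad
\tfrac12E_2V=\Big(1-\frac\alpha4\Big)\one_A(a)\,F(g_3).
\end{equation}
The new scheme has $3m+2$ steps, taken in this order:
\begin{enumerate}
\item the $m$ given steps, acting on $g_1$;
\item the lazy step $\frac12(I+E_1)$;
\item the $m$ given steps, acting on $g_2$;
\item the full step $E_2$;
\item the $m$ given steps, acting on $g_3$.
\end{enumerate}
Write $P'_t$ for its partial products, and $P_t^{(k)}$ for $P_t$ acting on
$g_k$. We check that $F'$ covers three sets whose union is $G'$. In each case
$t$ ranges over $\{0,\dots,m\}$.

\emph{The set $\{a\notin A,\ b\notin B\}$.} Here
$P'_tF'\ge P^{(1)}_tU=P_tF(g_1)$, which is at least $1$ for some $t$.

\emph{The set $\{b\in B\}$.} We have
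$P'_{m+1+t}=\frac12(I+E_1)P_m^{(1)}P_t^{(2)}$. Since $V$ does not depend on
$g_1$, the first identity in \eqref{eq:halves} gives
\[
P'_{m+1+t}F'\ge P_t^{(2)}\big(\tfrac12E_1V\big)=P_tF(g_2)
\]
on this set. Again this is at least $1$ for some $t$.

\emph{The set $\{a\in A\}$.} Since $E_2P_m^{(1)}P_m^{(2)}=E_2$, we have
$P'_{2m+2+t}=\frac12(E_2+E_1E_2)P_t^{(3)}$. On this set, the second identity in
\eqref{eq:halves} gives
\[
P'_{2m+2+t}F'=\tfrac12P_t^{(3)}E_2F'+\frac{\alpha'}2
\ge\Big(1-\frac\alpha4\Big)P_tF(g_3)+\frac{\alpha'}2 .
\]
By \eqref{eq:mass}, $\alpha'\ge\alpha/2$. The right-hand side is therefore at
least $1$ for some $t$.

Thus $F'$ covers the new scheme. The entropy bound \eqref{eq:ent} is proved in
Appendix~\ref{app:ent}. \qed

\medskip
The saving comes from the term $\alpha'/2$, which consists mostly of the mass of
$U$ being used a second time. It amounts to a proportion of order
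$\epsilon\alpha$ of the total mass. The only waste comes from covering
$A\times B$ twice, and is of order $\epsilon^2$. Our choice of $\epsilon$ makes
the saving the larger of the two. Iteration gives the following result, also
proved in Appendix~\ref{app:ent}.

\begin{corollary}\label{cor:small}
There are arbitrarily small $\alpha>0$ for which some averaging scheme is
covered by a function $F$ with $\av F=\alpha$ and $\Ent(F)\le e^{64/\alpha}$.
\end{corollary}

\subsection{From averaging schemes to Riemann sums}\label{sec:transfer}

Every averaging scheme can be realized inside the logarithmic means, at the cost
of an absolute constant.

\begin{proposition}\label{prop:transfer}
Fix an averaging scheme of length $m$ on $G$, and a number $N_*\ge2$. There are
a measurable map $\pi:\T\to G$ and integers $N_0,\dots,N_m\ge N_*$ such that:
\begin{enumerate}
\item[(i)] $|\pi^{-1}(g)|\le2/|G|$ for every $g\in G$;
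\item[(ii)] for every $F:G\to[0,\infty)$, every $x\in\T$ and every $0\le t\le m$,
\[
\Lambda_{N_t}(F\circ\pi)(x)\ge\frac1{72}\,P_tF(\pi(x)).
\]
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:transfer}, assigns a block of primes to each
step. The map $\pi$ is chosen so that a Riemann sum nearly averages over $H_i$
as soon as its index contains a prime from the $i$th block. The constant in (ii)
must not deteriorate with the length of the scheme, and this dictates the size
of the blocks.

Together, Corollary~\ref{cor:small} and Proposition~\ref{prop:transfer} give
nonnegative functions of arbitrarily small integral with
$\sup_N\Lambda_Nf\ge1/72$ everywhere. In particular, the maximal operator of the
logarithmic means is not of weak type $(1,1)$. Theorem~\ref{thm:div} follows by
superposing such functions, as we show in Appendix~\ref{app:div}.

\section{Corollaries for density, summability and Markov operators}
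\label{sec:cor}

The proofs for this section are in Appendix~\ref{app:cor}.

\subsection{Convergence in logarithmic density}

Theorem~\ref{thm:conv}(i) answers question (B).

\begin{corollary}\label{cor:density}
Let $f\in L^1(\T)$. For almost every $x$, there is a set $D_x$ of logarithmic
density one such that $R_nf(x)\to\int f$ as $n\to\infty$ in $D_x$.
\end{corollary}

This applies in particular to the function of Theorem~\ref{thm:div}. At almost
every point, its means diverge only because of large values of $R_nf(x)$ on a
set of $n$ of logarithmic density zero.

\subsection{The exponent of strong summability}

The two theorems determine the exact range of exponents for integrable
functions.

\begin{corollary}\label{cor:exponent}
Let $q>0$. Then \eqref{eq:strong} holds for every $f\in L^1(\T)$ if and only if
$q<1$.
\end{corollary}

\subsection{Rota's theorem for commuting operators}

A lazy step is the square of the self-adjoint Markov operator
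$2^{-1/2}I+(1-2^{-1/2})E_H$. Products of lazy steps are therefore covered by
Rota's theorem, and converge almost everywhere on $L^q$ for $q>1$. The following
shows that commutativity and translation invariance do not repair the failure in
$L^1$ described in Section~\ref{sec:rota}.

\begin{corollary}\label{cor:rota}
There are a compact abelian group $K$, finite subgroups $H_1,H_2,\dots$ of $K$,
and a nonnegative $f\in L^1(K)$ such that
\[
\limsup_{n\to\infty}\Big(\prod_{i=1}^n\frac{I+E_{H_i}}2\Big)f=\infty
\quad\text{almost everywhere.}
\]
\end{corollary}

\section{Summary}\label{sec:summary}

The logarithmic means of Riemann sums are governed by an expectation of reverse
martingales. Whatever can be proved for each martingale and then integrated
holds for every integrable function. This includes convergence in logarithmic
density and strong summability with exponent below one. The weak type $(1,1)$
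inequality cannot be integrated in this way, and we have shown that both it and
the convergence of the means fail in $L^1$.

We have not determined the optimal Orlicz class for convergence of the means.
Our results show that $L\log L$ suffices, and that no class $\Phi(L)$ with
$\Phi(u)=o(u\log\log u)$ does. We also leave open whether
Corollary~\ref{cor:density} holds with natural density in place of logarithmic
density.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}\small

Bourgain, J. (1990). Problems of almost everywhere convergence related to
harmonic analysis and number theory. \emph{Israel J. Math.}, 71:97--127.

Bugeaud, Y. and Weber, M. (1998). Examples and counterexamples for Riemann sums.
\emph{Indag. Math.}, 9:1--13.

Burkholder, D. L. (1962). Successive conditional expectations of an integrable
function. \emph{Ann. Math. Statist.}, 33:887--893.

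Doob, J. L. (1953). \emph{Stochastic Processes}. Wiley.

Dubins, L. E. and Pitman, J. (1979). A pointwise ergodic theorem for the group
of rational rotations. \emph{Trans. Amer. Math. Soc.}, 251:299--308.

Hardy, G. H. and Wright, E. M. (1979). \emph{An Introduction to the Theory of
Numbers}, fifth edition. Oxford University Press.

Jessen, B. (1934). On the approximation of Lebesgue integrals by Riemann sums.
\emph{Ann. of Math.}, 35:248--251.

Karagulyan, G. A. (2009). On Riemann sums and maximal functions in
$\mathbb R^n$. \emph{Sb. Math.}, 200. arXiv:0803.4392.

Manole, T. and Ramdas, A. (2021). Martingale methods for sequential estimation
of convex functionals and divergences. arXiv preprint.

Marcinkiewicz, J. and Salem, R. (1940). Sur les sommes riemanniennes.
\emph{Compositio Math.}, 7:376--389.

Marcinkiewicz, J. and Zygmund, A. (1937). Mean values of trigonometrical
polynomials. \emph{Fund. Math.}, 28:131--166.

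Nair, R. (1995). On Riemann sums and Lebesgue integrals. \emph{Monatsh. Math.},
120:49--54.

Ornstein, D. (1968). On the pointwise behavior of iterates of a self-adjoint
operator. \emph{J. Math. Mech.}, 18:473--477.

Rota, G.-C. (1962). An ``Alternierende Verfahren'' for general positive
operators. \emph{Bull. Amer. Math. Soc.}, 68:95--102.

Ruch, J.-J. and Weber, M. (2006). On Riemann sums. \emph{Note Mat.}, 26:1--50.

Rudin, W. (1964). An arithmetic property of Riemann sums. \emph{Proc. Amer.
Math. Soc.}, 15:321--324.

Tao, T. (2015). Failure of the $L^1$ pointwise and maximal ergodic theorems for
the free group. \emph{Forum Math. Sigma}, 3:e27.

Ursell, H. D. (1937). On the behaviour of a certain sequence of functions
derived from a given one. \emph{J. London Math. Soc.}, 12:229--232.

\endgroup

\appendix

\section{Proofs from Section~\ref{sec:main}}\label{app:main}

\subsection{Proofs from Subsection~\ref{sec:div}}\label{app:ent}

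\textbf{Proof of Inequality \eqref{eq:ent}.}
Let $\theta=\av V/\alpha'$. By \eqref{eq:mass},
\[
\theta=\frac{2\epsilon'\alpha}{\alpha'}\le\frac\alpha4\cdot\frac{32}{31}
\le\frac\alpha2 .
\]
The density $F'/\alpha'$ is the mixture of $U/\av U$ and $V/\av V$ with weights
$1-\theta$ and $\theta$. Entropy is additive over products of functions of
different coordinates, so
\[
\Ent(U)=\Ent(F)+\log\frac1{(1-\epsilon)(1-\epsilon')},\qquad
\Ent(V)=2\Ent(F)+\log\frac1{\epsilon\epsilon'} .
\]
The first logarithm is at most $4\epsilon=\alpha/2$. Since
$\epsilon\epsilon'\ge3\alpha^2/256$, the second is at most $5+2\log(1/\alpha)$.
Convexity of $u\log u$ now gives
\[
\Ent(F')\le(1-\theta)\Ent(U)+\theta\Ent(V)
\le\Big(1+\frac\alpha2\Big)\Ent(F)+\alpha\Big(3+\log\frac1\alpha\Big).
\]
The last term is increasing in $\alpha\in(0,1]$, and hence is at most $3$. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:small}.}
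Start with the scheme of length zero on the trivial group. It is covered by
$F=1$, which has mean $1$ and entropy $0$. Apply Proposition~\ref{prop:step}
repeatedly. By \eqref{eq:mass}, the means are positive and decrease to zero, and
at each stage
\[
\frac1{\alpha'}\ge\frac1\alpha+\frac\alpha{64}.
\]
Suppose that $\Ent(F)\le e^{64/\alpha}$. Since
$(\alpha/2)e^{64/\alpha}\ge32$, inequality \eqref{eq:ent} gives
\[
\Ent(F')\le(1+\alpha)e^{64/\alpha}\le e^{\alpha+64/\alpha}\le e^{64/\alpha'} .
\]
The entropy bound follows by induction. \qed

\subsection{Proof of Proposition~\ref{prop:transfer}}\label{app:transfer}

We first remove the full steps.

\begin{lemma}\label{lem:lazy}
Given a scheme of length $m$ on $G$, there is a scheme on $G$ whose steps are
all lazy and whose last subgroup is $G$, with the following property. There are
indices $\tau(0),\dots,\tau(m)$ such that its partial products satisfy
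$\widetilde P_{\tau(t)}F\ge\frac12P_tF$ for all $F\ge0$ and $0\le t\le m$.
\end{lemma}

\noindent\textbf{Proof.}
Choose $r\ge1$ with $(1-2^{-r})^m\ge1/2$. On nonnegative functions,
\[
\Big(\frac{I+E_H}2\Big)^r=2^{-r}I+(1-2^{-r})E_H\ge(1-2^{-r})E_H .
\]
Replace each full step by $r$ lazy steps with the same subgroup, and append the
step $\frac12(I+E_G)$. Let $\tau(t)$ be the number of new steps that replace the
first $t$ old ones. \qed

\medskip
By Lemma~\ref{lem:lazy}, it suffices to prove the proposition with $1/36$ in
place of $1/72$, for a scheme with $m\ge1$ lazy steps and $H_m=G$. For such a
scheme,
\begin{equation}\label{eq:expand}
P_t=2^{-t}\sum_{S\subseteq\{1,\dots,t\}}E_S,\qquad
E_S=\prod_{i\in S}E_{H_i}.
\end{equation}

\medskip\noindent\textbf{Step 1: The blocks of primes.}
Let $y\ge N_*$ be a large integer, and put $y_i=y^{2^i}$ for $0\le i\le m$. For
$1\le i\le m$, let $\mathcal P_i$ be the set of primes in $(y_{i-1},y_i]$. Define
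\[
\eta=\frac{|G|}y,\qquad
s_i=\sum_{p\in\mathcal P_i}\frac1p,\qquad
w_i=\prod_{p\in\mathcal P_i}\Big(1+\frac1p\Big).
\]
As $y\to\infty$, estimate \eqref{eq:mertens2} gives $s_i\to\log2$. Since
$\sum_{p>y}p^{-2}\to0$, it follows that $w_i\to2$. We may therefore fix $y$ so
large that $\eta<1$, every block is nonempty, and
\begin{equation}\label{eq:choice}
\frac{w_is_i}{w_i-1}\le2\quad(1\le i\le m),\qquad
(1-\eta)^m\prod_{i\in S}(w_i-1)\ge\frac12\quad(S\subseteq\{1,\dots,m\}).
\end{equation}
Let $Q$ be the product of all primes in $(y,y_m]$, and let $M=y!$. These two
integers are coprime.

\medskip\noindent\textbf{Step 2: The map $\pi$.}
For $p\in\mathcal P_i$, choose a map $\phi_p:\Z/p\Z\to H_i$ whose fibers differ
in size by at most one. If $X_p$ is uniform on $\Z/p\Z$, then
\begin{equation}\label{eq:unif}
\frac{1-\eta}{|H_i|}\le\Prob\big(\phi_p(X_p)=h\big)\le\frac{1+\eta}{|H_i|},
\qquad h\in H_i .
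\end{equation}
These bounds persist when an independent $H_i$-valued random variable is added
to $\phi_p(X_p)$. Define
\[
\pi(x)=\sum_{p\mid Q}\phi_p\big(\lfloor QMx\rfloor\bmod p\big).
\]
This function has period one. If $x$ is uniform on $[0,1)$, the residues of
$\lfloor QMx\rfloor$ modulo the primes $p\mid Q$ are independent and uniform.
Applying \eqref{eq:unif} to a prime in $\mathcal P_m$, for which $H_m=G$, proves
(i).

\medskip\noindent\textbf{Step 3: A single Riemann sum.}
Let $f=F\circ\pi$ with $F\ge0$. For $d\mid Q$, let $S(d)$ be the set of indices
$i$ such that $d$ has a prime factor in $\mathcal P_i$. We claim that
\begin{equation}\label{eq:single}
R_{kd}f(x)\ge(1-\eta)^m\,E_{S(d)}F(\pi(x)),\qquad
1\le k\le y,\quad d\mid Q,\quad x\in\T .
\end{equation}
Replacing $x$ by $x+j/(kd)$ adds the integer $j(Q/d)(M/k)$ to
$\lfloor QMx\rfloor$. This does not change the residues modulo the primes
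dividing $Q/d$. The factor $(Q/d)(M/k)$ is invertible modulo $d$. Hence, when
$j$ is uniform on $\{0,\dots,kd-1\}$, the new residues $X_p$ modulo the primes
$p\mid d$ are independent and uniform. It follows that
\[
R_{kd}f(x)=\E\,F\Big(\pi(x)+\sum_{i\in S(d)}\Delta_i\Big),\qquad
\Delta_i=\sum_{\substack{p\mid d\\ p\in\mathcal P_i}}
\Big[\phi_p(X_p)-\phi_p\big(\lfloor QMx\rfloor\bmod p\big)\Big].
\]
The variables $\Delta_i$ are independent. By \eqref{eq:unif}, the law of
$\Delta_i$ dominates $1-\eta$ times the uniform law on $H_i$. This proves
\eqref{eq:single}.

\medskip\noindent\textbf{Step 4: The weight of each pattern.}
Fix $0\le t\le m$ and $S\subseteq\{1,\dots,t\}$. The divisors $d$ of $Q$ with
$S(d)=S$ have total weight
\[
W_S=\sum_{S(d)=S}\frac1d=\prod_{i\in S}(w_i-1).
\]
Choose such a divisor at random, with probability $1/(dW_S)$. Write
$d=\prod_{i\in S}d_i$, where $d_i>1$ is composed of primes in $\mathcal P_i$. A
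given $p\in\mathcal P_i$ divides $d_i$ with probability $w_i/[(w_i-1)(p+1)]$.
By \eqref{eq:choice},
\[
\E\log d_i=\frac{w_i}{w_i-1}\sum_{p\in\mathcal P_i}\frac{\log p}{p+1}
\le\frac{w_is_i}{w_i-1}\log y_i\le2\log y_i .
\]
The numbers $\log y_i$ double at each step, so $\E\log d\le4\log y_t$. Markov's
inequality gives
\begin{equation}\label{eq:pattern}
\sum_{\substack{S(d)=S\\ d\le y_t^8}}\frac1d\ge\frac{W_S}2 .
\end{equation}

\medskip\noindent\textbf{Step 5: Summation.}
Set $N_t=y_t^9$, so that $N_t\ge N_*$ and $\log N_t=9\cdot2^t\log y$. The
integers $kd$ with $k\le y$, $d\mid Q$ and $d\le y_t^8$ are distinct and at most
$N_t$. Also $\sum_{k\le y}1/k\ge\log y$. Retain only these terms in
$\Lambda_{N_t}f$. Using \eqref{eq:single} and \eqref{eq:pattern}, and then
\eqref{eq:choice} and \eqref{eq:expand}, we obtain
\[
\Lambda_{N_t}f(x)\ge\frac{\log y}{9\cdot2^t\log y}
\sum_{S\subseteq\{1,\dots,t\}}\frac{(1-\eta)^mW_S}2\,E_SF(\pi(x))
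\ge\frac1{36}\,P_tF(\pi(x)).
\]
This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:div}}\label{app:div}

Write $\ell(u)=\log\log(e^e+u)$. The entropy bound is used through the following
estimate.

\begin{lemma}\label{lem:orlicz}
Let $F\ge0$ be a function on a finite group, with $\av F=\alpha\in(0,1]$ and
$\Ent(F)\le e^{64/\alpha}$. If $1\le\lambda\le1/\alpha$, then
$\av{F\,\ell(\lambda F)}\le65$.
\end{lemma}

\noindent\textbf{Proof.}
Let $\rho=F/\alpha$, so that $F\le\rho$. We have
\[
\log(e^e+\lambda F)\le e+\log\lambda+\log(1+\rho),\qquad
\rho\log(1+\rho)\le\rho\log\rho+1 .
\]
Consequently,
\[
\av{\rho\log(e^e+\lambda F)}\le e+1+\log\lambda+\Ent(F)\le e^{65/\alpha}.
\]
Jensen's inequality for the probability density $\rho$ gives
$\av{\rho\,\ell(\lambda F)}\le65/\alpha$. \qed

\medskip
We now prove the theorem. Replacing $\Phi(u)$ by $\Phi(u)+u$, we may assume that
$\Phi(u)\ge u$. For each $\delta>0$ there is a constant $K_\delta$ such that
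\begin{equation}\label{eq:Phi}
\Phi(u)\le K_\delta u+\delta u\,\ell(u),\qquad u\ge1 .
\end{equation}
For $j\ge1$, set $\lambda_j=72(j+3)$ and $\delta_j=2^{-j}/(65\lambda_j)$. By
Corollary~\ref{cor:small}, there is a scheme covered by a function $F_j$ whose
mean $\alpha_j$ satisfies
\[
\alpha_j\le\frac1{\lambda_j},\qquad
K_{\delta_j}\lambda_j\alpha_j\le2^{-j},\qquad
\Ent(F_j)\le e^{64/\alpha_j}.
\]
Let $\pi_j$ be the map given by Proposition~\ref{prop:transfer} with $N_*=j+1$.
Define
\[
h_j=\lambda_j\,F_j\circ\pi_j,\qquad B_j=\{h_j\ge1\},\qquad
f=\sup_{j\ge1}\,h_j\one_{B_j}.
\]
By Proposition~\ref{prop:transfer}(i), inequality \eqref{eq:Phi} and
Lemma~\ref{lem:orlicz},
\[
\int_{B_j}\Phi(h_j)\le
2\big(K_{\delta_j}\lambda_j\alpha_j+65\,\delta_j\lambda_j\big)\le4\cdot2^{-j}.
\]
In particular, $|B_j|\le4\cdot2^{-j}$. Almost every point thus lies in only
finitely many of the sets $B_j$, and at such a point the supremum defining $f$
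is finite and attained. Hence
\[
\int f\le\int\Phi(f)\le\Phi(0)+\sum_{j\ge1}\int_{B_j}\Phi(h_j)<\infty .
\]

Finally, $f\ge h_j-1$ everywhere, and $\Lambda_N1\le3$ for all $N\ge2$. Since
$F_j$ covers its scheme, Proposition~\ref{prop:transfer}(ii) shows that for
every $x$ and every $j$ there is an $N>j$ with
\[
\Lambda_Nf(x)\ge\frac{\lambda_j}{72}-3=j .
\]
Thus $\limsup_N\Lambda_Nf(x)=\infty$ for every $x$. Setting $f=0$ on the null
set where it is infinite changes the Riemann sums only on a null set, and the
theorem follows. \qed

\section{Proofs from Section~\ref{sec:cor}}\label{app:cor}

\textbf{Proof of Corollary~\ref{cor:density}.}
Fix a point $x$ at which \eqref{eq:strong} holds with $q=1/2$. The sets
$J_k=\{n:|R_nf(x)-\int f|>1/k\}$ increase with $k$, and each has logarithmic
density zero. Choose integers $2\le M_1<M_2<\cdots$ such that
\[
\frac1{\log N}\sum_{n\le N,\ n\in J_k}\frac1n\le\frac1k
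\quad\text{for all }N\ge M_k ,
\]
and let $J=\bigcup_k\big(J_k\cap[M_k,M_{k+1})\big)$. For $M_k\le N<M_{k+1}$ we
have $J\cap[1,N]\subseteq J_k$, so $J$ has logarithmic density zero. If
$n\in[M_k,M_{k+1})\setminus J$, then $|R_nf(x)-\int f|\le1/k$. We may take $D_x$
to be the complement of $J$. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:exponent}.}
The case $q<1$ is Theorem~\ref{thm:conv}(i). If $q\ge1$, then \eqref{eq:strong}
and H\"older's inequality imply that $\Lambda_Nf\to\int f$ almost everywhere.
This fails for the function of Theorem~\ref{thm:div}. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:rota}.}
By Corollary~\ref{cor:small} and Lemma~\ref{lem:lazy}, for each $j\ge1$ there is
a nonempty scheme of lazy steps on a finite group $G_j$, covered by a function
$F_j$ of mean at most $j^{-3}$. Let $K=\prod_jG_j$, and list the subgroups of
these schemes one scheme after another. The function $f(g)=\sum_jjF_j(g_j)$ is
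integrable. The steps of the first $j-1$ schemes leave $F_j(g_j)$ unchanged.
Therefore, at each point, some partial product of length at least $j-1$, applied
to $f$, is at least $j$. \qed

\end{document}
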